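# The Einstein relations on unimodular random networks from one mass transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee proved that if the volume exponent $d_f$ and the resistance exponent $\zeta$ of a unimodular random network exist, then the walk and spectral dimensions exist and satisfy $d_w=d_f+\zeta$ and $d_s=2d_f/d_w$. We give a short elementary proof. The difficult inequality, $d_w\ge d_f+\zeta$, follows from a last-exit bound and one application of the mass-transport principle. No change of metric, random covering, random partition or Markov type estimate is needed. The argument also gives a non-asymptotic bound on exit times, and its lower bound on $d_w$ requires no upper bound on volume growth.

## 1. Introduction

### Setting

A *network* is a connected, locally finite graph $G$, with loops allowed, and with conductances $c(x,y)=c(y,x)\in[0,\infty)$ on its edges. Put $c_x=\sum_y c(x,y)$. The random walk $(X_n)$ steps from $x$ to $y$ with probability $c(x,y)/c_x$, and stays put if $c_x=0$. On a fixed network, $P_x$ and $E_x$ refer to the walk started at $x$. The kernel $p_n(x,y)=P_x(X_n=y)$ satisfies $c_xp_n(x,y)=c_yp_n(y,x)$.

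Let $B(x,r)$ be the closed ball of real radius $r\ge0$ in the graph metric, and put
$$
\sigma_R=\min\{n:\operatorname{dist}(X_0,X_n)>R\},\qquad M_n=\max_{t\le n}\operatorname{dist}(X_0,X_t).
$$
Thus $\sigma_R\le n$ if and only if $M_n>R$.

For finite vertex sets $A\subseteq D$, the effective conductance from $A$ to the complement of $D$ is
$$
\begin{aligned}
\mathcal C(A,D)&=\min\Big\{\sum_{\{x,y\}}c(x,y)\big(f(x)-f(y)\big)^2:\ f=1\text{ on }A,\ f=0\text{ off }D\Big\}\\
&=\sum_{z\in A}c_z\,P_z(\text{the walk leaves }D\text{ before returning to }A).
\end{aligned}\tag{1}
$$
The equality of these expressions is Dirichlet's principle [LP, Ch. 2], the only fact we import from electrical network theory. The first expression shows that $\mathcal C(A,D)$ can only increase when $A$ grows or $D$ shrinks.

Now let $(G,\rho)$ be a random rooted network with $c_\rho>0$ almost surely. The symbol $\mathbb E$ averages over both the network and the walk from $\rho$. Our standing assumption is the mass-transport principle in the form
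$$
\mathbb E\sum_y c_y\,F(G,\rho,y)=\mathbb E\sum_x c_x\,F(G,x,\rho)\tag{MT}
$$
for all measurable, isomorphism-invariant $F$ with values in $[0,\infty]$. Throughout, $0\cdot\infty=0$.

Lee [L1, §1.1] works with reversible random networks satisfying $\mathbb E[1/c_\rho]<\infty$, which he identifies with unimodular networks [AL] biased by $c_\rho$. For these, (MT) is the definition of unimodularity applied to the transport $c_xc_yF(G,x,y)$. Section 5.1 derives (MT) directly from reversibility and discusses zero conductances.

Write
$$
V(r)=\sum_{x\in B(\rho,r)}c_x,\qquad \mathcal R(r,R)=\frac1{\mathcal C\big(B(\rho,r),B(\rho,R)\big)}\in(0,\infty].
$$

### The theorem

**Theorem 1** (Lee [L1, Theorem 1.1 and its corollary]). *Assume (MT). Suppose that there are real numbers $d_f$ and $\zeta$ such that, almost surely, as $R\to\infty$ through the integers:*

* **(H1)** $V(R)=R^{d_f+o(1)}$;
* **(H2)** *for each $\delta\in(0,1)$, eventually* $\mathcal R(R^{1-\delta},R)\ge R^{\zeta-\delta}$;
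* **(H3)** $\mathcal R(0,R)\le R^{\zeta+o(1)}$.

*Put $d=d_f+\zeta$. Then $d\ge2$, and almost surely*
$$
\sigma_R=R^{d+o(1)},\qquad M_n=n^{1/d+o(1)},\qquad p_{2n}(\rho,\rho)=n^{-d_f/d+o(1)}.
$$
*Moreover, almost surely $E_\rho\sigma_R=R^{d+o(1)}$ and $E_\rho M_n^2=n^{2/d+o(1)}$.*

In Lee's notation, (H1) says that $d_f$ exists, and (H2) and (H3) together say that $\tilde\zeta=\tilde\zeta_0=\zeta$. The displayed conclusions are $d_w=\beta=d_f+\tilde\zeta$ and $d_s=2d_f/d_w$. The last sentence is his corollary that $d_w^{\mathcal A}=d_w$ and $\beta^{\mathcal A}=\beta$.

### Previous work

Before [L1], these relations were known under stronger regularity assumptions, such as Harnack inequalities or uniform point-to-point resistance bounds in the strongly recurrent case $\zeta>0$. See Telcs [T], Barlow–Coulhon–Kumagai [BCK], Barlow–Járai–Kumagai–Slade [BJKS] and Kumagai–Misumi [KM]. Gwynne and Hutchcroft [GH] proved $d_w\ge d_f$ for the uniform infinite planar triangulation and related maps, where $\zeta=0$. Lee's paper is still cited as giving the most general results for random graphs [BH], and I know of no other proof of his theorem.

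The difficulty lies in $d_w\ge d_f+\zeta$. Lee's proof of this inequality, related to the methods of [L2, GL], has two parts.

1. He samples approximate nets at every scale, places extremal-length weights on annuli around the net points, and combines them into one reversible random metric that stretches graph distances.
2. He shows that the walk is at most diffusive in this metric. This uses unimodular random partitions into finite clusters, a truncation of small conductances, a coupling with restricted walks, Bourgain's embedding theorem, and the maximal Markov type of Hilbert space.

### What is new

We replace both parts by the following inequality.

**Theorem 2.** *Assume only (MT). For all real $t\ge0$ and $0\le 2r\le R$,*
$$
\mathbb E\Big[V(r)\,\mathcal R(2r,R)\,\mathbf 1\{\sigma_{R+2r}\le t\}\Big]\le t.
$$

In words, the exit time is unlikely to be much smaller than volume times resistance. Summing over dyadic scales gives the lower bound on the walk dimension.

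**Corollary 3.** *Assume (MT). Suppose that $V(R)\ge R^{a-o(1)}$ almost surely and that (H2) holds, where $a,\zeta\in\mathbb R$ and $d:=a+\zeta>0$. Then almost surely*
$$
M_n\le n^{1/d+o(1)},\qquad \sigma_R\ge R^{d-o(1)},\qquad E_\rho M_n^d\le n^{1+o(1)}.
$$

Here $\zeta$ may be negative. If $\underline d_f$ and $\overline d_f$ are the lower and upper volume exponents, Corollary 3 bounds the lower walk dimension from below by $\underline d_f+\tilde\zeta$. The corresponding bound in [L1, Theorem 1.3] is $2\underline d_f-\overline d_f+\tilde\zeta$.

Sections 2 and 3 contain the new argument. Section 4 completes the proof of Theorem 1 by standard estimates, given in full. Section 5 contains complements that are not used in that proof.

## 2. Proof of Theorem 2

Let $T_D$ be the first time the walk is outside $D$. The next lemma is a classical last-exit argument. Capacity bounds of this kind are familiar in the theory of metastability; see for example [BL, LLM].

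**Lemma 4.** *In any network, for finite sets $A\subseteq D$ and real $t\ge0$,*
$$
\sum_{x\in A}c_x\,P_x(T_D\le t)\le t\,\mathcal C(A,D).
$$

*Proof.* We may assume that $t$ is an integer. Let $e(z)$ be the probability appearing in (1). Suppose that the walk starts in $A$ and $T_D\le t$. Its last visit to $A$ before $T_D$ occurs at some time $j<t$, after which it leaves $D$ before returning to $A$. A union bound and the Markov property at each fixed time $j$ give
$$
P_x(T_D\le t)\le\sum_{j=0}^{t-1}\sum_{z\in A}p_j(x,z)\,e(z)\qquad(x\in A).
$$
Multiply by $c_x$ and sum over $x\in A$. Since $\sum_{x\in A}c_xp_j(x,z)\le c_z$, the result is at most $t\sum_{z\in A}c_ze(z)=t\,\mathcal C(A,D)$. ∎

The lemma controls an average over starting points in a ball. Mass transport turns it into a statement about the root.

*Proof of Theorem 2.* For vertices $x$ and $y$, define
$$
q(x)=P_x(\sigma_{R+2r}\le t),\qquad w(y)=\frac1{\mathcal C\big(B(y,r),B(y,R+r)\big)}.
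$$
Applying (MT) to $F(G,x,y)=q(x)\,w(y)\,\mathbf 1\{\operatorname{dist}(x,y)\le r\}$ gives
$$
\mathbb E\Big[q(\rho)\sum_{y\in B(\rho,r)}c_y\,w(y)\Big]=\mathbb E\Big[w(\rho)\sum_{x\in B(\rho,r)}c_x\,q(x)\Big].\tag{2}
$$

If $y\in B(\rho,r)$, then $B(y,r)\subseteq B(\rho,2r)$ and $B(y,R+r)\supseteq B(\rho,R)$, so $w(y)\ge\mathcal R(2r,R)$. Hence the left side of (2) is at least $\mathbb E[q(\rho)V(r)\mathcal R(2r,R)]$, which is the quantity to be bounded.

If $x\in B(\rho,r)$, then $B(x,R+2r)\supseteq B(\rho,R+r)$, so $q(x)\le P_x(T_{B(\rho,R+r)}\le t)$. By Lemma 4 with $A=B(\rho,r)$ and $D=B(\rho,R+r)$, the right side of (2) is at most $t$. ∎

## 3. Proof of Corollary 3

Fix $0<s<d$ and $\theta>1$. Choose $\delta\in(0,1)$ with $(1-\delta)a+\zeta-\delta>s$. For $k\ge1$, put
$$
W_k=V\big(\tfrac12\,2^{(1-\delta)k}\big)\,\mathcal R\big(2^{(1-\delta)k},2^k\big),\qquad \tau_k=\sigma_{2^{k+1}}.
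$$
The variable $W_k$ depends only on $(G,\rho)$. Theorem 2 and the hypotheses give, respectively,
$$
\mathbb E\big[W_k\mathbf 1\{\tau_k\le t\}\big]\le t\quad\text{for all }t\ge0,\qquad\quad W_k\ge k^2\,2^{ks}\quad\text{eventually, a.s.}\tag{3}
$$
Since $\tau_k\ge1$, we have $\tau_k^{-\theta}=\int_1^\infty\theta t^{-\theta-1}\mathbf 1\{\tau_k\le t\}\,dt$. The first part of (3) therefore gives $\mathbb E[W_k\tau_k^{-\theta}]\le\theta/(\theta-1)$. Hence $\sum_kk^{-2}W_k\,E_\rho[\tau_k^{-\theta}]$ has finite mean and is almost surely finite. By the second part of (3),
$$
Z:=1+\sum_{k\ge1}2^{ks}\tau_k^{-\theta}\qquad\text{satisfies}\qquad E_\rho Z<\infty\quad\text{a.s.}
$$

For every $n\ge1$,
$$
M_n^s\le4^s\,Z\,n^\theta.\tag{4}
$$
This is clear if $M_n\le4$. Otherwise choose $k\ge1$ with $2^{k+1}<M_n\le2^{k+2}$. Then $\tau_k\le n$, and so $M_n^s\le4^s2^{ks}\le4^sZ\tau_k^\theta\le4^sZn^\theta$.

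By (4), almost surely $M_n=O(n^{\theta/s})$. Since $M_n\le n$, (4) also gives
$$
E_\rho M_n^d\le n^{d-s}E_\rho M_n^s=O(n^{\theta+d-s})\quad\text{a.s.}
$$
Letting $s\uparrow d$ and $\theta\downarrow1$ along sequences proves the first and third assertions. The second follows from the first, because $\sigma_R>n$ whenever $M_n\le R$. ∎

## 4. Proof of Theorem 1

The remaining estimates are standard; compare [BCK], [KM] and [L1, §4.2].

**Step 1: $d\ge2$.** The function $f(x)=\max\{0,\,1-\operatorname{dist}(\rho,x)/R\}$ changes by at most $1/R$ along each edge, and only along edges that meet $B(\rho,R)$. Using it in (1) gives $V(R)\mathcal R(0,R)\ge R^2$. By (H1) and (H3), $d\ge2$.

**Step 2: exit times and displacement.** Let $g(x,y)$ be the expected number of visits to $y$ made by the walk from $x$ before it leaves $B(\rho,R)$. For $x=y=\rho$ the number of visits is geometric, and (1) gives
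$$
g(\rho,\rho)=c_\rho\mathcal R(0,R).\tag{5}
$$
Reversibility and the strong Markov property give $c_\rho\, g(\rho,x)=c_x\,g(x,\rho)\le c_x\,g(\rho,\rho)$. Summing over $x\in B(\rho,R)$, we obtain
$$
E_\rho\sigma_R\le V(R)\,\mathcal R(0,R)\le R^{d+o(1)}.\tag{6}
$$
By Markov's inequality and the Borel–Cantelli lemma, almost surely $\sigma_{2^k}\le k^2E_\rho\sigma_{2^k}$ for all large $k$. By monotonicity, $\sigma_R\le R^{d+o(1)}$, and hence $M_n\ge n^{1/d-o(1)}$.

Corollary 3 with $a=d_f$ supplies the opposite bounds. Thus $\sigma_R=R^{d+o(1)}$ and $M_n=n^{1/d+o(1)}$ almost surely.

**Step 3: return probabilities.** We claim that whenever $n\ge1$ and $P_\rho(\sigma_R\le2n)\le\frac12$,
$$
\frac{c_\rho}{4V(R)}\le p_{2n}(\rho,\rho)\le\frac{2c_\rho\mathcal R(0,R)}{n}.\tag{7}
$$
The lower bound follows from reversibility and the Cauchy–Schwarz inequality:
$$
p_{2n}(\rho,\rho)=c_\rho\sum_{x:\,c_x>0}\frac{p_n(\rho,x)^2}{c_x}\ge\frac{c_\rho\,P_\rho\big(X_n\in B(\rho,R)\big)^2}{V(R)}\ge\frac{c_\rho}{4V(R)}.
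$$

For the upper bound, let $S=\sum_{t=0}^{2n}p_t(\rho,\rho)$ be the expected number of visits to $\rho$ up to time $2n$. Visits before $\sigma_R$ contribute at most $g(\rho,\rho)$. Visits after $\sigma_R$ contribute at most $P_\rho(\sigma_R\le2n)\,S\le S/2$, by the strong Markov property at the first such visit. So $S\le2c_\rho\mathcal R(0,R)$ by (5).

The transition operator $Q$ is a self-adjoint contraction of $\ell^2(c)$, so $p_{2j}(\rho,\rho)=\|Q^j\mathbf 1_\rho\|^2/c_\rho$ is nonincreasing in $j$. Hence $n\,p_{2n}(\rho,\rho)\le S$, which proves (7).

Now fix $\varepsilon>0$ and take $R=\lceil n^{1/d+\varepsilon}\rceil$. By Step 2 and bounded convergence, $P_\rho(\sigma_R\le2n)\to0$ for almost every network. So (7) holds for all large $n$, and (H1) and (H3) give
$$
n^{-d_f(1/d+\varepsilon)-o(1)}\le p_{2n}(\rho,\rho)\le n^{\zeta(1/d+\varepsilon)-1+o(1)}.
$$
Since $\zeta/d-1=-d_f/d$, letting $\varepsilon\downarrow0$ yields $p_{2n}(\rho,\rho)=n^{-d_f/d+o(1)}$.

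**Step 4: expectations.** The lower bounds on $E_\rho\sigma_R$ and $E_\rho M_n^2$ follow from Step 2 and Fatou's lemma. The upper bound on $E_\rho\sigma_R$ is (6). Since $d\ge2$, Jensen's inequality and Corollary 3 give
$$
E_\rho M_n^2\le\big(E_\rho M_n^d\big)^{2/d}\le n^{2/d+o(1)}.
$$
This completes the proof of Theorem 1. ∎

## 5. Complements

### 5.1 Reversibility and (MT)

A random network is *reversible* if $c_\rho>0$ almost surely and $(G,X_0,X_1)$ has the same law as $(G,X_1,X_0)$. The passage from reversibility to mass transport is standard [AL; BC, Proposition 2.5]. We include it to show that the assumption $\mathbb E[1/c_\rho]<\infty$ is unnecessary.

**Lemma 5.** *Let $(G,\rho)$ be reversible. Suppose that almost surely the walk can reach every vertex of $U=\{x:c_x>0\}$, as it can when all edges have positive conductance. Then (MT) holds.*

*Proof.* Fix $n\ge0$ and an invariant measurable $H\ge0$, and omit $G$ from the notation. For $0\le j\le n$, put
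$$
b_j=\mathbb E\sum_{u,v}p_j(\rho,u)\,p_{n-j}(\rho,v)\,H(u,v).
$$
For $j<n$, let $\Phi(x,y)=\sum_{u,v}p_j(x,u)\,p_{n-j-1}(y,v)\,H(u,v)$. Then
$$
b_j=\mathbb E\,\Phi(X_0,X_1)=\mathbb E\,\Phi(X_1,X_0)=b_{j+1}.
$$
So $b_0=b_n$, that is,
$$
\mathbb E\sum_yp_n(\rho,y)H(\rho,y)=\mathbb E\sum_xp_n(\rho,x)H(x,\rho).\tag{8}
$$
The kernel $K(x,y)=\sum_{n\ge0}2^{-n}p_n(x,y)/c_y$ is symmetric, finite and positive on $U\times U$. Take $H=F/K$ on $U\times U$ and $H=0$ elsewhere. Multiplying (8) by $2^{-n}$ and summing over $n$ gives (MT). ∎

If zero conductances disconnect $U$, then (MT) still holds for every $c_\rho$-biased unimodular network, and Theorem 1 applies. In that case, however, unimodularity does not follow from reversibility alone. It must be read as part of the hypothesis of [L1], whose proof also uses (MT).

To see that it is needed, take $\mathbb Z^2$ rooted at the origin. Give conductance $1$ to the edges of the horizontal axis and $0$ to all other edges, and add a loop of conductance $1$ at each vertex off the axis. This network is reversible and satisfies (H1)–(H3) with $d_f=2$ and $\zeta=1$. Yet its walk is simple random walk on $\mathbb Z$, so $d_w=2$.

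### 5.2 The one-sided mean-square bound

Let $\underline\beta^{\mathcal A}$ be the supremum of the $b>0$ for which $E_\rho M_n^2\le n^{2/b+o(1)}$ almost surely. The principal inequality of [L1, Theorem 1.3] is
$$
\underline\beta^{\mathcal A}\ge2\underline d_f-\overline d_f+\tilde\zeta,
$$
which has content only when $\overline d_f<\infty$. Our argument strengthens this form of the bound too.

**Proposition 6.** *If (MT) holds and $\overline d_f<\infty$, then $\underline\beta^{\mathcal A}\ge\max\{2,\ \underline d_f+\tilde\zeta\}$.*

*Proof.* If $\underline d_f+\tilde\zeta\ge2$, apply Corollary 3 and Jensen's inequality as in Step 4. It remains to prove $\underline\beta^{\mathcal A}\ge2$. This diffusive bound is usually deduced from the Varopoulos–Carne inequality, but it also follows from Theorem 2.

Section 3 used only property (3) of the variables $W_k$. It therefore suffices to verify (3), for every $s<2$, with
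$$
W_k=\frac1k\sum_{j=1}^kV(2^{j-2})\,\mathcal R(2^{j-1},2^j).
$$
The first part of (3) follows from Theorem 2, term by term.

For the second part, a test function that is linear in the distance across the annulus gives $\mathcal R(2^{j-1},2^j)\ge4^{j-1}/V(2^j)$, as in Step 1. Fix $\varepsilon\in(0,1)$ with $2(1-\varepsilon)>s$. The product of the ratios $V(2^j)/V(2^{j-2})$ over $(1-\varepsilon)k<j\le k$ telescopes, and is at most $(V(2^k)/c_\rho)^2=2^{O(k)}$ almost surely. There are at least $\varepsilon k$ ratios, so one of them is $O(1)$. Hence $W_k\ge\kappa\,4^{(1-\varepsilon)k}/k$ for some $\kappa=\kappa(G,\rho,\varepsilon)>0$, which gives the second part of (3). ∎
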